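\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathbb B}
\newcommand{\aW}{\widehat W}
\newcommand{\aH}{\widehat H}
\newcommand{\aKT}{\widehat{KT}}
\newcommand{\inv}{^{-1}}

\title[Cyclotomic BMW algebras without admissibility]{Cyclotomic Birman--Wenzl--Murakami algebras without admissibility:\\ Structure over an arbitrary ground ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

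\begin{document}

\begin{abstract}
We determine the structure of the cyclotomic BMW algebras and Kauffman tangle algebras over any commutative ring and for any parameters. The cyclotomic polynomial may be replaced by any ideal of Laurent polynomials. As modules, both algebras are direct sums, indexed by Brauer diagrams, of tensor powers of explicit commutative algebras. The BMW algebra is a fibre product of the tangle algebra and a Hecke algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we extend the theorem of Goodman and Hauschild Mosley \cite{GH2,GH3} on cyclotomic Birman--Wenzl--Murakami (BMW) algebras to a structure theorem which needs no hypothesis on the ground ring or the parameters.

\subsection{Background}
A \emph{ground ring} is a commutative unital ring $S$ with elements $\rho$, $z$ and $\delta_j$ ($j\ge0$), such that $\rho$ is invertible and
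\[
\rho-\rho\inv=z(\delta_0-1).
\]
Usually $z=q-q\inv$. Over $S$ one has the affine BMW algebra $\aW_n$ of H\"aring-Oldenburg \cite{HO}, with generators $y_1^{\pm1},g_i^{\pm1},e_i$. One also has the algebra $\aKT_n$ of framed tangles in the solid torus modulo Kauffman skein relations. Goodman and Hauschild \cite{GH1} proved that these are isomorphic, assuming $\delta_0$ invertible.

\subsection{Cyclotomic BMW algebras}
Put $P=S[y^{\pm1}]$ and let $I$ be an ideal of $P$. Let $W_n(I)$ be the quotient of $\aW_n$ by the relations $f(y_1)=0$, $f\in I$. Let $KT_n(I)$ be the quotient of $\aKT_n$ obtained by imposing these relations locally, as skein relations. There is a natural map $\varphi:W_n(I)\to KT_n(I)$. The usual cyclotomic algebras arise for $I=(p)$, where $p$ is monic of degree $r$ with invertible constant term.

\subsection{Admissibility}
For $I=(p)$, the parameters are \emph{admissible} if $e_1,y_1e_1,\dots,y_1^{r-1}e_1$ are linearly independent in $W_2(I)$. The main theorem of \cite{GH2,GH3} says that $\varphi$ is then an isomorphism of free modules of rank $r^n(2n-1)!!$, provided that $S$ is an integral domain, $p$ splits, $\delta_0$ is invertible and $q-q\inv\neq0$. Wilcox and Yu \cite{WY} proved this for all admissible ground rings. Non-admissible parameters were studied by Goodman \cite{G} and by Savage and Webster \cite{SW}, who showed that over a field they can be reduced to admissible ones, for a divisor of $p$.

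No such reduction is available over a ring. The algebras can have torsion, even over an integral domain for which the Markov trace of \cite{GH2} exists; see Example \ref{example}.

\subsection{Results}
There are explicit $S$--linear maps $\omega:P\to S$ and $\tau:P\to P$, given in Section \ref{two strands}, such that $e_1f(y_1)e_1=\omega(f)e_1$ and $g_1f(y_1)e_1=\tau(f)(y_1)e_1$. Set
\begin{equation}\label{JAB}
J=I+P\,\tau(I)+P\,\omega(I),\qquad A=P/J,\qquad B=P/I.
\end{equation}
Our main result, Theorem \ref{main}, is that for every ground ring $S$, every ideal $I$ and every $n\ge1$ there are explicit isomorphisms of $S$--modules
\begin{align*}
KT_n(I)&\cong (A^{\otimes n})^{\oplus(2n-1)!!},\\
W_n(I)&\cong (B^{\otimes n})^{\oplus n!}\oplus(A^{\otimes n})^{\oplus((2n-1)!!-n!)}.
\end{align*}
Under these isomorphisms $\varphi$ is induced by the quotient map $B\to A$. Moreover, $KT_0(I)\cong S/\omega(I)$.

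Admissibility is the condition $J=I$. In general, $W_n(I)$ is a fibre product of $KT_n(I)$ and a Hecke algebra, and $\varphi$ is an isomorphism exactly when $J=I$. The natural map $W_n(I)\to W_{n+1}(I)$ is injective for all $n\ge1$ and all parameters, which settles a point left open in \cite[Section 3.1]{GH2}. We also find exactly when the cyclotomic algebras are free over a ring without nontrivial idempotents.

The algebra $A$ need not be flat over $S$, so a dimension count over a generic field is of no use. Instead we compute the defining ideal inside the affine algebra, by showing that a straightening procedure can be carried out while one strand keeps a label from $J$.

Section \ref{prelim} contains definitions and the normal form. Section \ref{straightening} treats the tangle algebras. In Section \ref{affine} we identify $\aW_n$ with $\aKT_n$ without inverting $\delta_0$. The main theorem and its consequences are in Section \ref{structure}. They use a statement on Hecke algebras, which is proved in Section \ref{hecke}.

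\subsection{Related work}
In the admissible case, freeness theorems were also obtained by Rui and Xu \cite{RX} and, for the tangle category over an integral domain, by Gao, Rui and Song \cite{GRS}. Goodman's semi-admissible case \cite{G} corresponds to $J$ being generated by a monic divisor of $p$; there he identified the ideal generated by $e_1$ with its counterpart in an admissible algebra. The ideal $J$ is the analogue over a ring of the minimal polynomial computed over a field in \cite{SW}. These results concern algebras which are free modules. To our knowledge, the structure in the remaining cases is new.

We have borrowed several ideas. The normal form is that of \cite{GH2}, where straightening outside a fixed disc is used to compute $KT_0$ when $\omega(I)=0$. The formulas for $\tau$ occur in \cite{WY}. Locating a cyclotomic ideal in a basis of the affine algebra is a known method for Hecke algebras; see \cite[Chapter 7]{K}. Section \ref{affine} uses the basic construction in the manner of \cite{BW,GH1,GG}.

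\section{The affine algebras and a normal form}\label{prelim}

\subsection{The affine Kauffman tangle and BMW algebras}
We use the diagrams of \cite[Section 2.1]{GH2}. An affine $(a,b)$--tangle diagram has $a$ top vertices and $b$ bottom vertices, all to the right of a vertical flagpole. In a product $xx'$, the diagram $x'$ is placed above $x$. We write $g_i$ for the crossing in which the strand from top vertex $i+1$ to bottom vertex $i$ is the over-strand. We write $\cup_i$ (resp.\ $\cap_i$) for the diagram with an arc joining the bottom (resp.\ top) vertices $i,i+1$ and no crossings. Put $e_i=\cup_i\cap_i$. Let $X_1$ be the diagram in which the first strand winds once positively about the flagpole, and put $y_1=\rho X_1$.

\begin{definition}
$\K(a,b)$ is the $S$--module generated by regular isotopy classes of affine $(a,b)$--tangle diagrams, subject to the local relations
\[
g_i-g_i\inv=z(1-e_i),\qquad g_i^{\pm1}\cup_i=\rho^{\mp1}\cup_i,\qquad \cap_1y_1^j\cup_1=\delta_j\quad(j\ge0).
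\]
These modules form a category $\K$, and $\aKT_n=\K(n,n)$.
\end{definition}

A diagram is \emph{ordinary} if it does not meet the flagpole. The category is generated by ordinary diagrams and $y_1^{\pm1}$, because every diagram can be put in standard position \cite[Section 2.3]{GH2}. Adding a vertical strand on the right gives a functor $x\mapsto x\otimes1$. \emph{Bending} is the isomorphism
\[
\K(a+1,b)\to\K(a,b+1),\qquad x\mapsto(x\otimes1)\cup_{a+1},
\]
or its inverse. Turning diagrams upside down in space gives an anti-involution $*$, which fixes $g_i$ and $y_1$ and exchanges $\cup_i$ with $\cap_i$.

\begin{definition}
The algebra $\aW_n$ has generators $y_1^{\pm1}$, $g_i^{\pm1}$, $e_i$ ($1\le i<n$), with the following relations.
\begin{enumerate}
\item $g_i,e_i$ commute with $g_j,e_j$ if $|i-j|\ge2$, and with $y_1$ if $i\ge2$.
\item $g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}$ and $y_1g_1y_1g_1=g_1y_1g_1y_1$.
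\item $e_i^2=\delta_0e_i$, and $e_1y_1^je_1=\delta_je_1$ for $j\ge1$.
\item $e_ie_{i\pm1}e_i=e_i$, \ $g_ig_{i\pm1}e_i=e_{i\pm1}e_i$, \ $e_ig_{i\pm1}g_i=e_ie_{i\pm1}$.
\item $g_i-g_i\inv=z(1-e_i)$, \ $g_ie_i=e_ig_i=\rho\inv e_i$, \ $e_ig_{i\pm1}e_i=\rho e_i$.
\item $e_1y_1g_1y_1=\rho e_1=y_1g_1y_1e_1$.
\end{enumerate}
By convention $\aW_0=S$ and $\aW_1=P$. Let $\E_n$ be the ideal generated by the $e_i$. Then $\aH_n=\aW_n/\E_n$ is the affine Hecke algebra.
\end{definition}

The relations hold for the diagrams of the same names, so there is a homomorphism $\varphi:\aW_n\to\aKT_n$. The algebra $\aW_n$ has an anti-involution $*$ fixing the generators. All the $e_i$ are conjugate under braids. In both algebras put
\[
y_j=g_{j-1}\cdots g_1y_1g_1\cdots g_{j-1},\qquad y_j'=g_{j-1}\cdots g_1y_1g_1\inv\cdots g_{j-1}\inv .
\]
The $y_j$ commute; let $\Y$ be the algebra generated by the $y_j^{\pm1}$. The element $g_i$ commutes with $y_iy_{i+1}$, and with $y_j$ and $y_j'$ for $j\ne i,i+1$. Together with $g_i^{\pm1}y_i^{\pm1}=y_{i+1}^{\pm1}g_i^{\mp1}$ and the skein relation, this gives
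\begin{equation}\label{gY}
g_i\Y\subseteq\Y g_i+\Y+\Y e_i\Y .
\end{equation}
In $\K$ we also have the isotopy relations
\begin{equation}\label{isotopy}
y_1y_2\cup_1=\cup_1,\qquad y_3\cup_1=\cup_1y_1,\qquad \cap_1g_2\inv=\cap_2g_1 .
\end{equation}

\subsection{The normal form}
An $(a,b)$--Brauer diagram $d$ is a pairing of $a$ top and $b$ bottom vertices. Write $a+b=2n$. Order the vertices by reading first the top row and then the bottom row, each from left to right. The \emph{base} of a strand is its earlier vertex. Number the strands $1,\dots,n$ in the order of their bases. Let $T_d$ be the ordinary tangle diagram with this pairing, without loops or self-crossings, in which earlier strands pass over later ones. It is unique up to regular isotopy.

Define $\Phi_d:P^{\otimes n}\to\K(a,b)$ by
\[
\Phi_d(f_1\otimes\dots\otimes f_n)=h_1(y_1')\cdots h_b(y_b')\;T_d\;k_a(y_a')\cdots k_1(y_1').
\]
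Here $k_j=f_i$ if top vertex $j$ is the base of strand $i$, and $k_j=1$ if it is not a base. The $h_j$ are defined in the same way for bottom vertices. Let $\Phi=\sum_d\Phi_d$, a map on $\bigoplus_dP^{\otimes n}$. If $d$ is a permutation, then $T_d$ is a reduced word in the $g_i\inv$, so $\Phi_d$ also makes sense with values in $\aW_n$ or $\aH_n$.

Let $\varLambda=\Z[\rho^{\pm1},z,\delta_0,\delta_1,\dots]/(\rho-\rho\inv-z(\delta_0-1))$ be the universal ground ring. We quote two results.

\begin{theorem}\label{quoted}\mbox{}
\begin{enumerate}
\item \textup{(\cite[Proposition 4.7]{GH1})} For $S=\varLambda$, affine tangle diagrams without closed loops are linearly independent if no two of them have the same pairing and the same winding numbers of strands.
\item \textup{(\cite[Theorem 5]{L}, \cite[Section 6]{GH2})} For any $S$, the maps $\Phi_d$, with $d$ a permutation, give an isomorphism $\bigoplus_dP^{\otimes n}\to\aH_n$.
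\end{enumerate}
\end{theorem}

Part (1) is proved in \cite{GH1} for $(n,n)$--diagrams over $\varLambda[\delta_0\inv]$. The form above follows by bending (add a vertical strand if there are no vertices). Indeed, $\varLambda$ is free of rank two over $\Z[z,\delta_0,\delta_1,\dots]$, so it embeds in $\varLambda[\delta_0\inv]$. Writing $z=q-q\inv$ makes no difference in either part, since adjoining a root of $q^2-zq-1$ is a free extension of rank two.

\subsection{Relations on two strands}\label{two strands}
Define $\delta_{-j}$ for $j\ge1$ recursively by
\begin{equation}\label{negative}
\rho\,\delta_{-j}=\rho\inv\delta_j-z\sum_{i=1}^{j-1}(\delta_i\delta_{i-j}-\delta_{2i-j}).
\end{equation}
Let $\omega:P\to S$ be the linear map with $\omega(y^j)=\delta_j$ for $j\in\Z$. Let $\tau:P\to P$ be the unique linear map with $\tau(1)=\rho\inv$ and
\begin{equation}\label{tau}
y\,\tau(yf)=\tau(f)-zf+z\,\omega(f)\qquad(f\in P).
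\end{equation}
For $j\ge1$ one finds
\begin{equation}\label{tau explicit}
\tau(y^j)=\rho y^{-j}+z\sum_{i=1}^{j-1}(\delta_iy^{i-j}-y^{2i-j}).
\end{equation}

\begin{lemma}\label{two}
For $f,h\in P$:
\begin{enumerate}
\item $g_1f(y_1)\cup_1=\tau(f)(y_1)\cup_1$ and $\cap_1f(y_1)\cup_1=\omega(f)$ in $\K$.
\item $g_1f(y_1)e_1=\tau(f)(y_1)e_1$ and $e_1f(y_1)e_1=\omega(f)e_1$ in $\aW_n$.
\item $\tau^2(f)=f+z\tau(f)-z\rho\inv\omega(f)$ and $\omega(h\,\tau(f))=\omega(f\,\tau(h))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $y_1g_1y_1=g_1\inv y_1y_2$, and $y_1y_2$ fixes $\cup_1$. Hence
\[
y_1g_1y_1f(y_1)\cup_1=(g_1-z+ze_1)f(y_1)\cup_1 .
\]
Comparison with \eqref{tau} gives the first formula of (1) for $f=y^j$, $j\ge0$. Multiply that formula by $\cap_1$ and use \eqref{tau explicit} and \eqref{negative}. By induction on $j$, we get the second formula for $f=y^{-j}$. The displayed identity then gives the first formula for negative powers. The proof of (2) is the same.

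It suffices to check (3) over $\varLambda$. There, by Theorem \ref{quoted}(1), $f$ is determined by $f(y_1)\cup_1\in\K(0,2)$, and $\varLambda$ embeds in $\K(0,0)$. The first identity follows from $g_1^2=1+zg_1-z\rho\inv e_1$. The second follows by applying $*$ to the scalar $\cap_1h(y_1)g_1f(y_1)\cup_1$.
\end{proof}

Call an ideal $J$ of $P$ \emph{closed} if $\tau(J)\subseteq J$ and $\omega(J)\subseteq J$.

\begin{lemma}\label{closed}
The ideal $J$ of \eqref{JAB} is closed, and $\omega(J)=\omega(I)$. If $I=(p)$, then $J$ is generated by $p$, $\tau(p)$ and the scalars $\omega(y^kp)$, $k\in\Z$.
\end{lemma}

\begin{proof}
The last identity of Lemma \ref{two} gives $\omega(P\tau(I))\subseteq\omega(I)$. So $\omega(J)=\omega(I)\subseteq J$. By \eqref{tau}, the set $\{f\in J:\tau(f)\in J\}$ is therefore an ideal. It contains $I$ and $\omega(I)$, and it contains $\tau(I)$ by Lemma \ref{two}(3). So it equals $J$. The last assertion follows from \eqref{tau}.
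\end{proof}

\section{Straightening, and the cyclotomic tangle algebras}\label{straightening}

\subsection{Ordinary tangles}
Let $\T(l,m)\subseteq\K(l,m)$ be the span of the ordinary diagrams. Let $\T'(l,m)$ be the span of those ordinary diagrams whose first strand is vertical and crosses nothing; it is zero if $l=0$ or $m=0$. Elements of $\T'(l,m)$ commute with $y_1$. For $2\le k\le m$, put
\[
c_k^\pm=g_{k-1}^{\pm1}\cdots g_2^{\pm1}\cup_1\in\T(m-2,m).
\]
This diagram has an arc from bottom vertex $1$ to bottom vertex $k$. The arc lies under the other strands in $c_k^+$ and over them in $c_k^-$.

\begin{lemma}\label{ordinary}
We have $\T(0,0)=S1$. Let $m\ge2$.
\begin{enumerate}
\item For either sign, $\T(l,m)=\sum_kc_k^\pm\T(l,m-2)+\T'(l,m)\T(l,l)$.
\item If $l\le m$, then $\T(m,l)$ is spanned by braids (when $l=m$) and elements $T\cap_1\beta$, where $\beta$ is a braid and $T\in\T(m-2,l)$.
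\end{enumerate}
\end{lemma}

\begin{proof}
Changing a crossing alters a diagram by diagrams with fewer crossings. So, as in \cite{MW}, $\T(l,m)$ is spanned by diagrams without loops or self-crossings whose strands lie at distinct levels, in any prescribed order. For (1), put the strand through bottom vertex $1$ at the lowest or the highest level. The two terms correspond to its other end being at the bottom or at the top. For (2), a layered diagram is either a braid or has an arc joining two top vertices. Such an arc can be drawn up to the top edge, and then moved to the first position by a braid.
\end{proof}

\subsection{The straightening procedure}
For even $m\ge0$ put $M_m=\K(0,m)$. A \emph{submodule} of $M=(M_m)$ is a family of $S$--submodules preserved by all morphisms of $\K$.

\begin{proposition}\label{key}
Let $J$ be a closed ideal of $P$, and let $\mathfrak n$ be an ideal of $S$ containing $\omega(J)$. Define $N_0=\mathfrak n1\subseteq M_0$ and
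\[
N_m=J(y_1)M_m+P(y_1)\,\T(m-2,m)\,N_{m-2}\qquad(m\ge2).
\]
Then $N$ is a submodule of $M$. Moreover, for either sign and $m\ge2$,
\begin{equation}\label{recursion}
N_m=J(y_1)M_m+\sum_{k=2}^mP(y_1)\,c_k^\pm N_{m-2}.
\end{equation}
\end{proposition}

\begin{proof}
The argument below is to be read twice. The first time, take $J=0$ and $\mathfrak n=S$. Then $N$ is a submodule containing the empty diagram, so $N=M$. That is,
\begin{equation}\label{span}
M_0=S1,\qquad M_m=\sum_kP(y_1)\,c_k^\pm M_{m-2}.
\end{equation}
The second time, $J$ and $\mathfrak n$ are arbitrary and \eqref{span} is available. We use \eqref{span} only to handle the summand $J(y_1)M_m$, which is zero on the first reading.

Each $N_m$ with $m\ge2$ is stable under $y_1^{\pm1}$. So it suffices to prove \eqref{recursion} together with the inclusions $\T(l,l')N_l\subseteq N_{l'}$. These hold for $l=l'=0$. Let $m\ge2$, and assume that they hold for $l,l'\le m-2$.

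\smallskip
\emph{Step 1. Formula \eqref{recursion} holds, and $\T(l,m)N_l\subseteq N_m$ for $l\le m-2$.}
Let $N_m^\pm\subseteq N_m$ be the right side of \eqref{recursion}. We show that $\T(l,m)N_l\subseteq N_m^\pm$ for $l\le m-2$, by induction on $l$. Lemma \ref{ordinary}(1) gives
\[
\T(l,m)N_l\subseteq\sum_kc_k^\pm N_{m-2}+\T'(l,m)N_l .
\]
The last term is zero if $l=0$. Otherwise it lies in
\[
J(y_1)M_m+P(y_1)\T(l-2,m)N_{l-2},
\]
because $\T'(l,m)$ commutes with $y_1$. This completes the induction on $l$. The case $l=m-2$ gives $N_m=N_m^\pm$.

\smallskip
\emph{Step 2. $N_m$ is stable under $\T'(m,m)$ and $\Y$.}
Stability under $\T'(m,m)$ is clear from the definition. Hence for $\Y$ it is enough to consider $y_2^{\pm1}$, which commutes with $y_1$. By \eqref{isotopy}, $y_2^{\pm1}\cup_1=y_1^{\mp1}\cup_1$. For $m\ge4$ we also have
\begin{equation}\label{slide}
y_2^{\pm1}g_2^{\pm1}\cup_1=g_2^{\mp1}y_3^{\pm1}\cup_1=g_2^{\mp1}\cup_1y_1^{\pm1}.
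\end{equation}
Thus $y_2^{\pm1}c_k^\pm\in\T(m-2,m)\,y_1^{\pm1}$ for $k\ge3$. It follows that $y_2N_m^+\subseteq N_m$ and $y_2\inv N_m^-\subseteq N_m$. Now apply Step 1.

\smallskip
\emph{Step 3. $\cap_1N_m\subseteq N_{m-2}$, and hence $e_1N_m\subseteq N_m$.}
By Step 1 and \eqref{span}, $N_m$ is spanned by elements $f(y_1)c_k^-u$ in which $f\in J$ or $u\in N_{m-2}$. For $k=2$, applying $\cap_1$ gives $\omega(f)u$. This lies in $N_{m-2}$, since $\omega(J)\subseteq J\cap\mathfrak n$. For $k\ge3$, use \eqref{isotopy} and Lemma \ref{two}:
\[
\cap_1f(y_1)g_2\inv\cup_1=\cap_2g_1f(y_1)\cup_1=\tau(f)(y_1).
\]
Therefore $\cap_1f(y_1)c_k^-u=g_{k-3}\inv\cdots g_1\inv\,\tau(f)(y_1)u$. This lies in $N_{m-2}$, since $\tau(J)\subseteq J$ and $N_{m-2}$ is stable under braids.

\smallskip
\emph{Step 4. $g_1N_m\subseteq N_m$.}
By \eqref{gY} and Steps 2 and 3, $g_1$ maps the summand $P(y_1)\T(m-2,m)N_{m-2}$ into $N_m$. It remains to show that
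\[
U=\{v\in M_m: g_1J(y_1)v\subseteq N_m\}
\]
is all of $M_m$. The module $U$ is stable under $y_1^{\pm1}$, because $J$ is an ideal. It is stable under $(y_1y_2)^{\pm1}$ and under $g_i$ for $i\ge3$, because these commute with $g_1$ and $y_1$ and preserve $N_m$. In particular, it is stable under $y_2^{\pm1}$. It contains $\cup_1M_{m-2}$, since $\tau(J)\subseteq J$. By \eqref{span}, this finishes the case $m=2$.

Let $m\ge4$. For $T\in\T'(m-2,m)$ and $u\in M_{m-2}$ we have
\[
g_1J(y_1)Tu=g_1T\,J(y_1)u\subseteq\T(m-2,m)N_{m-2}\subseteq N_m .
\]
So $U$ contains $\T'(m-2,m)M_{m-2}$. Since $(g_2-g_2\inv)\cup_1=z(\cup_1-\cup_2)$ and $\cup_2\in\T'(m-2,m)$, the module
\[
V=\{u\in M_{m-2}: g_2^{\pm1}\cup_1u\in U\}
\]
does not depend on the sign. By \eqref{slide}, $V$ is stable under $y_1$ and $y_1\inv$. It contains $c_l^+M_{m-4}$ for $2\le l\le m-2$, because
\[
g_2\cup_1c_l^+=(g_2\,g_{l+1}\cdots g_4\cup_3)\,\cup_1
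\]
and the factor in parentheses belongs to $\T'(m-2,m)$. Hence $V=M_{m-2}$ by \eqref{span}. It follows that $U$ contains $c_k^+M_{m-2}$ for all $k$. By \eqref{span} again, $U=M_m$.

\smallskip
Steps 2--4 and the skein relation show that $N_m$ is stable under all braids. Lemma \ref{ordinary}(2) and Steps 1 and 3 now give $\T(l,l')N_l\subseteq N_{l'}$ for all $l,l'\le m$.
\end{proof}

\subsection{The cyclotomic Kauffman tangle algebras}
From now on, $I$ is any ideal of $P$, and $J$, $A$, $B$ are as in \eqref{JAB}.

\begin{definition}
Let $\I$ be the ideal of the category $\K$ generated by the elements $f(y_1)\in\K(m,m)$, for all $f\in I$ and all $m\ge1$. Put $KT_n(I)=\K(n,n)/\I(n,n)$.
\end{definition}

For $I=(p)$ this is the quotient by the cyclotomic skein relation; see \cite[Section 1.2]{GH2}. The ideal $\I$ is preserved by $*$, by $x\mapsto x\otimes1$, and hence by bending. Write $J^{(n)}$ for the kernel of $P^{\otimes n}\to A^{\otimes n}$. It is spanned by the pure tensors with at least one factor in $J$. Define $I^{(n)}$ similarly.

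\begin{theorem}\label{tangle}
Let $a+b=2n$. Then $\Phi:\bigoplus_dP^{\otimes n}\to\K(a,b)$ is an isomorphism. If $n\ge1$, it maps $\bigoplus_dJ^{(n)}$ onto $\I(a,b)$. Moreover, $\I(0,0)=\omega(I)1$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} to $J$ and $\mathfrak n=\omega(I)$, as Lemma \ref{closed} permits. The submodule $N$ contains $I(y_1)M_m$ for all $m\ge2$, so $\I(0,m)\subseteq N_m$ for all $m$. Conversely, Lemma \ref{two}(1) gives $\omega(I)1\subseteq\I(0,0)$ and $J(y_1)\cup_1\subseteq\I(0,2)$. By bending and adding strands, $J(y_1)\subseteq\I(m,m)$ for all $m\ge1$. Hence $\I(0,m)=N_m$ for all $m$.

Let $n\ge1$. For a vertex $v$ other than the first, let $\K_v$ and $\I_v$ be the spaces corresponding to $\K(a,b)$ and $\I(a,b)$ when $v$ and the first vertex are deleted. Let $\alpha_v:\K_v\to\K(a,b)$ add a simple arc between these two vertices, to the right of the flagpole and over all other strands. Write $f\cdot x=xf(y_1)$ if $a\ge1$, and $f\cdot x=f(y_1)x$ if $a=0$. Then
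\begin{equation}\label{peel}
\K(a,b)=\sum_vP\cdot\alpha_v(\K_v),\qquad
\I(a,b)=\sum_v\bigl(J\cdot\alpha_v(\K_v)+P\cdot\alpha_v(\I_v)\bigr).
\end{equation}
For $a=0$ these are \eqref{span} and \eqref{recursion} with the minus sign. For $a\ge1$, bend all vertices to the top, and use the images under $*$ of \eqref{span} and \eqref{recursion} with the plus sign. Note that the arc of $(c_k^+)^*$ lies over the other strands.

Suppose that the first strand of $d$ ends at $v$, and let $d'$ be the rest of $d$. In $y_j'$, the $j$--th strand passes under the strands on its left. So, for a tensor $F$ of monomials, the first strand of $\Phi_d(1\otimes F)$ lies over all the others, and erasing it leaves $\Phi_{d'}(F)$. Thus
\[
\Phi_d(f\otimes F)=f\cdot\alpha_v(\Phi_{d'}(F)).
\]
By \eqref{peel} and induction on $n$, the map $\Phi$ is onto, and $\Phi(\bigoplus_dJ^{(n)})=\I(a,b)$. For $n=1$ one uses $\omega(I)\subseteq J$.

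Finally, $\Phi$ is injective over $\varLambda$ by Theorem \ref{quoted}(1), and so is bijective there. Since $\K(a,b)$ is defined by generators and relations, it commutes with change of ground ring. Therefore $\Phi$ is bijective over $S$.
\end{proof}

\section{The affine BMW algebra as a tangle algebra}\label{affine}

The result of this section is the isomorphism theorem of \cite{GH1}, with the assumption that $\delta_0$ be invertible removed; see also \cite{GRS}. A reader content with that assumption may go on to Section \ref{structure}. Inside $\aW_n$, we write $\aW_l$ for the image of the natural map from $\aW_l$.

\begin{lemma}\label{basic}
For $n\ge2$, $\aW_ne_{n-1}=\aW_{n-1}e_{n-1}$ and $\E_n=\aW_{n-1}e_{n-1}\aW_{n-1}$.
\end{lemma}

\begin{proof}
The second statement follows from the first by applying $*$. For the first, we show that $\aW_{n-1}e_{n-1}$ is stable under left multiplication by $\gamma\in\{g_{n-1},e_{n-1}\}$. For $n=2$ this is Lemma \ref{two}(2).

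Let $n\ge3$. By induction, $\E_{n-1}=\aW_{n-2}e_{n-2}\aW_{n-2}$. Combine this with Theorem \ref{quoted}(2) and the relation $g_{n-2}\inv y_{n-1}'=y_{n-2}'g_{n-2}\inv$. We find that $\aW_{n-1}$ is spanned by the sets $\aW_{n-2}\,\chi\,\aW_{n-2}$, where $\chi$ is $e_{n-2}$, $g_{n-2}$ or $f(y_{n-1}')$. Since $\aW_{n-2}$ commutes with $g_{n-1}$ and $e_{n-1}$, it suffices to show that $\gamma\chi e_{n-1}\in\aW_{n-1}e_{n-1}$. For the first two choices of $\chi$, this follows from relations (4) and (5). For the third, note that conjugation by $g_ig_{i+1}$ takes $(y_i',g_i,e_i)$ to $(y_{i+1}',g_{i+1},e_{i+1})$. So Lemma \ref{two}(2) applies.
\end{proof}

By Theorem \ref{tangle}, the values of $\Phi$ on tensors of monomials form a basis of $\K(a,b)$. Let $\B_+(a,t)$ consist of the basis elements of $\K(a,t)$ with $t$ through strands. Let $\B_-(t,b)$ consist of the basis elements of $\K(t,b)$ with $t$ through strands which do not cross each other and have label $1$. In $T_d$, the arcs joining bottom vertices lie under all the other strands. So each basis element of $\K(a,b)$ with $t$ through strands is uniquely a product $\xi\eta$, with $\xi\in\B_-(t,b)$ and $\eta\in\B_+(a,t)$. All such products occur, and $\B_-(t,t)=\{1\}$.

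\begin{lemma}\label{tensor}
Let $n\ge2$ and $m=n-2$. Composition maps
\[
Q=\K(m,n)\otimes_{\K(m,m)}\K(n,m)
\]
isomorphically onto the span of the basis elements of $\K(n,n)$ with fewer than $n$ through strands.
\end{lemma}

\begin{proof}
Let $t\le m$, with $t\equiv n\pmod2$. Every $\alpha\in\K(t,n)$ can be written as a composite $\alpha_1\alpha_2$ through the object $m$. For $t\ge1$, this holds because the identity of $t$ factors through $m$, by a zigzag. For $t=0<m$, first factor $\alpha$ through $2$ by bending. Similarly, every $\beta\in\K(n,t)$ is a composite $\beta_1\beta_2$ through $m$. Put
\[
[\alpha,\beta]=\alpha_1\otimes\alpha_2\beta=\alpha\beta_1\otimes\beta_2\in Q.
\]
The equality of the two expressions shows that $[\alpha,\beta]$ is bilinear and independent of the factorizations. Also, $[\alpha\gamma,\beta]=[\alpha,\gamma\beta]$ for morphisms $\gamma$ between objects at most $m$.

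We claim that $[\alpha,\beta]$ lies in the span of the elements $[\xi,\eta]$, where $\xi\in\B_-(s,n)$, $\eta\in\B_+(n,s)$ and $s\le t$. We use induction on $t$. Expanding $\alpha$ in the basis reduces us to elements $[\xi,\beta']$, with $\xi\in\B_-(s,n)$ and $s\le t$. Expanding $\beta'$ gives terms $[\xi,\xi'\eta]$, with $\xi'\in\B_-(s',s)$. If $s'=s$, then $\xi'=1$. Otherwise the induction hypothesis applies to $[\xi\xi',\eta]$. This proves the claim.

Taking $t=m$, we see that the $[\xi,\eta]$ span $Q$. Their images $\xi\eta$ are the stated basis elements, each occurring once.
\end{proof}

\begin{theorem}\label{affine iso}
For every ground ring, $\varphi:\aW_n\to\aKT_n$ is an isomorphism. It maps $\E_n$ onto $\sum_d\Phi_d(P^{\otimes n})$, where $d$ runs over the diagrams which are not permutations.
\end{theorem}

\begin{proof}
For $n\le1$, this follows from Theorem \ref{tangle}. Let $n\ge2$. By Lemma \ref{basic}, the map $x\otimes x'\mapsto xe_{n-1}x'$ is a surjection from $\aW_{n-1}\otimes_{\aW_{n-2}}\aW_{n-1}$ onto $\E_n$. By induction and bending, this tensor product is identified with $Q$. The composite with $\varphi$ is then the map of Lemma \ref{tensor}. So $\varphi$ is injective on $\E_n$, with the stated image. By Theorems \ref{quoted}(2) and \ref{tangle}, it induces an isomorphism on the quotients as well.
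\end{proof}

\section{The structure of the cyclotomic BMW algebras}\label{structure}

We identify $\aW_n$ with $\aKT_n$. Let $L_n$ be the ideal of $\aW_n$ generated by $I(y_1)$, and let $\bar L_n$ be its image in $\aH_n$. Thus $W_n(I)=\aW_n/L_n$. Put $H_n(I)=\aH_n/\bar L_n$.

\subsection{The main theorem}
The next statement is proved in Section \ref{hecke}, independently of Sections \ref{straightening}--\ref{structure}. For $I=(p)$ it gives the freeness theorem of Ariki and Koike \cite{AK}.

\begin{proposition}\label{hecke ideal}
For $n\ge1$, we have $\bar L_n=\sum_d\Phi_d(I^{(n)})$ in $\aH_n$, where $d$ runs over permutations.
\end{proposition}

\begin{lemma}\label{annihilate}
For $n\ge2$, both $J(y_1)\E_n$ and $\E_nJ(y_1)$ are contained in $L_n$.
\end{lemma}

\begin{proof}
The right ideal $R=\Y\,\T(n,n)\,e_1\aW_n$ lies in $\E_n$ and contains every $e_i$. It is stable under left multiplication by $y_1^{\pm1}$ and $e_i$, and also by $g_i$ because of \eqref{gY}. Hence $R=\E_n$.

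Any ordinary $(n-2,n)$--tangle is isotopic to $T\cup_1$ for some diagram $T\in\T'(n,n)$: pull a bend of the strand ending at bottom vertex $1$ up along the left side. Thus $\E_n=\Y\,\T'(n,n)\,e_1\aW_n$. Now $y_1$ commutes with $\Y\,\T'(n,n)$, and $J(y_1)e_1\subseteq L_n$ by Lemma \ref{two}(2). This proves the first inclusion. The second follows by applying $*$.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be any ground ring and let $I$ be any ideal of $P=S[y^{\pm1}]$. Define $J$, $A$ and $B$ by \eqref{JAB}. Then $KT_0(I)\cong S/\omega(I)$. For $n\ge1$, the map $\Phi$ induces isomorphisms of $S$--modules
\[
\bigoplus_dA^{\otimes n}\;\cong\;KT_n(I),\qquad
\bigoplus_{d\in\mathfrak S_n}B^{\otimes n}\;\oplus\bigoplus_{d\notin\mathfrak S_n}A^{\otimes n}\;\cong\;W_n(I),
\]
where $d$ runs over the $(n,n)$--Brauer diagrams and $\mathfrak S_n$ is the set of permutations. The map $\varphi$ corresponds to the quotient map on the summands $B^{\otimes n}$ and to the identity on the other summands.
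\end{theorem}

\begin{proof}
The assertions about $KT_n(I)$ are contained in Theorem \ref{tangle}. It remains to show that
\begin{equation}\label{Ln}
L_n=\sum_{d\in\mathfrak S_n}\Phi_d(I^{(n)})+\sum_{d\notin\mathfrak S_n}\Phi_d(J^{(n)}).
\end{equation}
The first sum lies in $L_n$, because each $y_j'$ is conjugate to $y_1$. If $d\notin\mathfrak S_n$, then $T_d\in\E_n$. So $\Phi_d(J^{(n)})$ is spanned by products $xf(y_1)x'$, with $f\in J$ and with $x$ or $x'$ in $\E_n$. These lie in $L_n$ by Lemma \ref{annihilate}.

Conversely, let $x=\sum_d\Phi_d(F_d)$ belong to $L_n$. Since $L_n\subseteq\I(n,n)$, Theorem \ref{tangle} gives $F_d\in J^{(n)}$ for every $d$. Now reduce modulo $\E_n$. Proposition \ref{hecke ideal} and Theorem \ref{quoted}(2) give $F_d\in I^{(n)}$ for $d\in\mathfrak S_n$. This proves \eqref{Ln}.
\end{proof}

\subsection{Consequences}
We shall use the following observation. For a commutative $S$--algebra $C$ and $n\ge1$, the map $C^{\otimes n}\to C^{\otimes(n+1)}$ which inserts a factor $1$ has a left inverse, given by multiplying two adjacent factors. In particular, $C$ is a direct summand of $C^{\otimes n}$.

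\begin{corollary}\label{algebra}
Let $n\ge1$.
\begin{enumerate}
\item $KT_n(I)\cong W_n(J)$, and there is an isomorphism of algebras
\[
W_n(I)\cong KT_n(I)\times_{H_n(J)}H_n(I).
\]
\item $\varphi$ is injective on the ideal generated by the $e_i$. It is an isomorphism if and only if $J=I$.
\item The natural homomorphism $W_n(I)\to W_{n+1}(I)$ is a split injection of $S$--modules.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $J$ is closed, Theorem \ref{main} applied to $I$ and to $J$ gives $W_n(J)\cong KT_n(I)$. The kernel of $\varphi$ lies in the summands with $d\in\mathfrak S_n$. The ideal generated by the $e_i$ is the sum of the other summands. So these two ideals meet in zero, and $W_n(I)$ is the fibre product of the two quotients over the quotient by their sum. This proves (1) and the first part of (2). By the observation above, $B^{\otimes n}\to A^{\otimes n}$ is injective only if $B=A$. This gives the rest of (2).

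The map in (3) adds a vertical strand to $d$ and inserts a factor $1$. It takes distinct summands into distinct summands of the same type, so the observation applies again.
\end{proof}

\begin{corollary}\label{free}
Let $S\neq0$ and $I=(p)$, where $p$ is monic of degree $r$ with invertible constant term. Let $n\ge2$.
\begin{enumerate}
\item The following are equivalent: the parameters are admissible; $p$ divides $\tau(p)$ in $P$ and $\omega(y^kp)=0$ for all $k\in\Z$; $W_n(I)$ is free of rank $r^n(2n-1)!!$; $KT_n(I)$ is free of that rank.
\item Suppose that $S$ has no idempotents except $0$ and $1$. The following are equivalent: $W_n(I)$ is projective over $S$; $KT_n(I)$ is projective over $S$; $J$ is generated by a monic divisor $p_0$ of $p$. In this case both algebras are free. With $s=\deg p_0\geq 0$, their ranks are respectively
\[
r^nn!+s^n\bigl((2n-1)!!-n!\bigr)\quad\text{and}\quad s^n(2n-1)!! .
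\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Each condition is equivalent to $J=I$. For the first, Theorem \ref{main} shows that the map $f\mapsto f(y_1)e_1\in W_2(I)$ has kernel $J$. For the second, use Lemma \ref{closed}, noting that $I\cap S=0$ if $r\geq1$. For the last two, recall that a surjection between free modules of the same finite rank is bijective.

(2) The module $A$ is finitely generated, and is a direct summand of both algebras. If it is projective, it has a constant rank $s$. Let $p_0$ be the characteristic polynomial of $y$ on $A$. Then $S[y]/(p_0)\to A$ is a surjection of projective modules of rank $s$, hence an isomorphism. So $J=(p_0)$, and $p_0$ divides $p$. Conversely, if $J=(p_0)$, then $A$ is free of rank $s$, and Theorem \ref{main} gives freeness and the ranks.
\end{proof}

\begin{remark}
Part (1) recovers the theorems of \cite{GH2,GH3,WY}. In \cite{WY} only $\delta_0,\dots,\delta_{r-1}$ are given. The algebra defined there is $W_n((p))$, with the other $\delta_j$ determined by $\omega(y^kp)=0$ for $k\ge0$.
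\end{remark}

\begin{example}\label{example}
Let $S=\Z[q^{\pm1},u^{\pm1}]$ and $z=q-q\inv$. Take $\rho=1$, $\delta_j=1$ for all $j$, and $p=(y-1)(y-u)$. Then $\omega(f)=f(1)$, so $\omega(I)=0$. Thus $S$ is a weakly admissible integral domain in the sense of \cite{GH2}. By \eqref{tau explicit},
\[
\tau(p)=(y\inv-1)(y\inv-u+z).
\]
Hence $J=(y-1)\cdot(y-u,\,c)$, where $c=u\inv-u+z$, and $A\cong S\oplus S/(c)$. Theorem \ref{main} gives
\[
KT_n(I)\cong\bigl(S\oplus(S/(c))^{\oplus(2^n-1)}\bigr)^{\oplus(2n-1)!!}.
\]
For $n\ge2$, the torsion submodule of $W_n(I)$ is a direct sum of $(2^n-1)\bigl((2n-1)!!-n!\bigr)$ copies of $S/(c)$.
\end{example}

\section{The affine and cyclotomic Hecke algebras}\label{hecke}

We prove Proposition \ref{hecke ideal} by a simpler form of the argument of Proposition \ref{key}. Let $H_n^0\subseteq\aH_n$ be the subalgebra generated by the $g_i$. By \eqref{gY}, $\aH_n=\Y H_n^0$. Regard $\aH_l$ as a subalgebra of $\aH_n$ for $l\le n$, and put $\bar L_0=0$. Let $w_\pm=g_1^{\pm1}\cdots g_{n-1}^{\pm1}$, so that $w_\pm g_i=g_{i+1}w_\pm$ for $i\le n-2$.

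\begin{lemma}\label{hecke recursion}
For $n\ge1$ and either sign, $\bar L_n=I(y_1)\aH_n+P(y_1)\,w_\pm\bar L_{n-1}H_n^0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $n\ge2$, and call the right side $N^\pm$. It is contained in $\bar L_n$. It is stable under left multiplication by $y_1^{\pm1}$ and by the algebra $H'$ generated by $g_2,\dots,g_{n-1}$.

First we show, by induction on $l$, that $H_n^0\bar L_lH_n^0\subseteq N^\pm$ for $0\le l\le n-1$. Let $l\ge1$. We have
\[
H_n^0=\sum_{k=1}^nH'g_1^{\pm1}\cdots g_{k-1}^{\pm1}.
\]
If $k>l$, then $g_k,\dots,g_{n-1}$ commute with $\aH_l$. So
\[
g_1^{\pm1}\cdots g_{k-1}^{\pm1}\bar L_lH_n^0=w_\pm\bar L_lH_n^0\subseteq N^\pm .
\]
If $k\le l$, then the lemma for $l$ gives
\[
g_1^{\pm1}\cdots g_{k-1}^{\pm1}\bar L_l=\bar L_l\subseteq I(y_1)\aH_l+P(y_1)H_l^0\bar L_{l-1}H_l^0,
\]
and the induction on $l$ applies. Taking $l=n-1$, we find that $N^+$ and $N^-$ both equal
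\[
N=I(y_1)\aH_n+P(y_1)H_n^0\bar L_{n-1}H_n^0 .
\]

Next, $y_2w_-\in H_n^0y_1$ and $y_2\inv w_+\in H_n^0y_1\inv$. So $N$ is stable under $y_2^{\pm1}$, and hence under $\Y$. It follows that
\[
\aH_n\bar L_{n-1}H_n^0=\Y H_n^0\bar L_{n-1}H_n^0\subseteq N .
\]
Thus $g_1$ maps the second summand of $N$ into $N$. For the first summand, note that $\Y$ is generated by $y_1^{\pm1}$ and by elements which commute with $g_1$. Therefore
\[
g_1I(y_1)\aH_n=g_1I(y_1)\Y H_n^0\subseteq\Y g_1I(y_1)H_n^0\subseteq\aH_n\bar L_{n-1}H_n^0\subseteq N .
\]
So $N$ is a left ideal containing $I(y_1)\aH_n$, and $N=\bar L_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hecke ideal}]
Apply $*$ to Lemma \ref{hecke recursion} with the minus sign. Since $w_-^*=w_+\inv$, we obtain
\[
\bar L_n=\aH_nI(y_1)+H_n^0\,(w_+\bar L_{n-1}w_+\inv)\,P(y_1).
\]
Conjugation by $w_+$ takes $y_j'$ to $y_{j+1}'$ for $j\le n-1$. By Theorem \ref{quoted}(2) and induction on $n$,
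\[
\bar L_n=\sum_{j=1}^nH_n^0\,P(y_n')\cdots P(y_{j+1}')\,I(y_j')\,P(y_{j-1}')\cdots P(y_1').
\]
The $T_d$ with $d\in\mathfrak S_n$ span $H_n^0$, so this is the assertion.
\end{proof}

\end{document}
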